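# A short proof of completeness and regular convexity for tangent flows of Ricci flow limit spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Wang proved that each negative time slice of a tangent flow of a noncollapsed Ricci flow limit space is the completion of its regular part, and that this regular part is geodesically convex. We give short proofs of both theorems. Convexity follows from a new estimate: along the interior of any minimizing geodesic, the pointed Nash entropy is ½-Hölder continuous, uniformly in the scale. We obtain this estimate by applying Bochner's formula to a distance function perturbed by the logarithm of a heat kernel.

## 1. Introduction

Let $(Z',d_{Z'},z',\mathfrak t')$ be a tangent flow of an $n$-dimensional noncollapsed Ricci flow limit space with entropy at least $-Y$, in the sense of Fang and Li [FL]. Write $\mathcal R'$ for its regular part, $g_t^{Z'}$ for the Riemannian metric on $\mathcal R'_t$, and $d_t^{Z'}$ for the slice distance. Let $\mathcal X$ be the associated metric soliton and $\iota:\mathcal X\to Z'$ the canonical embedding. The two main theorems of Li and Wang [LW, Theorems 1.1 and 1.2] are the following.

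**Theorem A.** *We have $\iota(\mathcal X_{(-\infty,0)})=Z'_{(-\infty,0)}$. For every $t<0$, the space $(Z'_t,d_t^{Z'})$ is the metric completion of $(\mathcal R'_t,g_t^{Z'})$. In particular, $d_t^{Z'}$ is finite and $(Z'_t,d_t^{Z'})$ is a proper length space.*

**Theorem B.** *For every $t<0$, any minimizing geodesic in $(Z'_t,d_t^{Z'})$ that meets $\mathcal R'_t$ has its entire interior in $\mathcal R'_t$. In particular, any two points of $\mathcal R'_t$ are joined by a smooth minimizing geodesic in $\mathcal R'_t$.*

### Previous work

Fang and Li proved Theorem A under a scalar curvature bound [FL, Theorem 7.19]. Li and Wang removed the bound. They extended the heat representation formula to unbounded solutions and deduced a moment identity for the soliton potential [LW, §§3–4].

Convexity of the regular set goes back to Colding and Naber [CN], who deduced it for noncollapsed Einstein limits from the Hölder continuity of small balls along geodesics. Their method was extended to singular Calabi–Yau spaces by Chen and Wang [CW], to limits of smooth shrinkers by Huang, Li and Wang [HLW], and to $\mathrm{RCD}(K,N)$ spaces by Deng [D].

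To my knowledge, the only previous proof of Theorem B is the one in [LW, §§5–7]. It has four stages:

1. Almost-everywhere convexity, by $\mathcal L$-geodesics, a Jacobian comparison and a last-entry argument.
2. Volume comparison, segment, Poincaré and Sobolev inequalities, and heat estimates on the singular space, using its RCD structure.
3. The Colding–Naber comparison of small balls, with its gradient flows and stopping argument.
4. A passage from regular geodesics to limit geodesics, and then to all geodesics.

### What is new

We replace all four stages by a direct proof of the following estimate. Let $\mathcal N_q(h)$ be the pointed Nash entropy at $q$ at time scale $h$.

**Theorem C.** *Let $\gamma:[0,l]\to\mathcal X_{-1}$ be any unit-speed minimizing geodesic, and let $0<\delta<l/2$. There is $C<\infty$ such that*
$$
|\mathcal N_{\gamma(r')}(h)-\mathcal N_{\gamma(r)}(h)|\le C\,|r'-r|^{1/2}
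\qquad\text{for all } r,r'\in[\delta,l-\delta],\ \ 0<h\le1 .
$$

Theorem B follows at once, because $\lim_{h\to0}\mathcal N_q(h)$ is $0$ at regular points and at most $-\varepsilon_n$ at singular points.

The idea is as follows. Let $w_s$ be the heat evolution of a 1-Lipschitz function that increases at unit rate along $\gamma$, and let $N_s$ be the Nash entropy at the corresponding scale. Bochner's formula shows that $w_s(\gamma(r))=r+O(s)$. It also shows that $w_s+\kappa sN_s$ has Lipschitz constant at most $1+O((1+\kappa^2)s)$ for every $\kappa\in\mathbb R$. Along $\gamma$, the function $w_s$ uses up almost all of this Lipschitz constant, so $N_s$ cannot vary much.

For Theorem A, we replace the representation theorem and the moment identity by one absorption step, inequality (3.2) below.

We use no result of [LW], no result of Colding–Naber type, and no RCD theory. Our inputs are the background facts in §2 and two standard inequalities for closed Ricci flows. We do not reprove the auxiliary results of [LW], such as its local Sobolev inequality.

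**Sources of ideas.** Smoothing a distance function by the heat flow to study a geodesic is due to [CN]. Estimate (4.5) is of Bakry–Ledoux type [BL], and we integrate it along space-time curves as in [K]. The case $u=0$ of (4.2) is Bamler's gradient bound for the Nash entropy [B1, Theorem 5.9], which sharpens one of Hein and Naber [HN]. Our new observation is to keep the cross term with $u$. Lemma 1 is the heat kernel comparison used in [FL, §7] and [LW, §4], with its dependence on the potential made explicit. Apart from the absorption step, the proof of Theorem A follows the outline in [LW].

## 2. Background

The following facts come from the general structure theory, which [LW] also takes as its starting point. Numbering in [FL] follows the version cited in [LW].

**(F1) Soliton structure** ([B3, Theorems 2.18 and 15.69], [FL, §7]; see also [CMZ, Theorem 2.1]). There is a connected Riemannian $n$-manifold $(\mathcal R,g)$ whose completion $(X,d)$ is a proper length space, with $\mathcal R$ open in $X$. There is a smooth function $f$ on $\mathcal R$ with
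$$R+|\nabla f|^2=f,\qquad R\ge0,$$
where $R$ is the scalar curvature. One can identify $\mathcal X_{(-\infty,0)}=X\times(-\infty,0)$ so that:

- the slice distance is $d_t=|t|^{1/2}d$;
- the regular part is $\mathcal R\times(-\infty,0)$, with metric $g_t=|t|g$ and time vector field $\partial_{\mathfrak t}=\partial_t+|t|^{-1}\nabla f$;
- the conjugate heat kernel measure $\nu_{(x,t);t'}$, for $t'\le t$, is a probability measure on $X$ that depends only on $x$ and $t'/t$.

On $\mathcal R$, the operators $\nabla$ and $\Delta$ refer to $g$. We write $W_1$ for the 1-Wasserstein distance of $(X,d)$.

**(F2) Heat kernels** ([B2, §3], [FL, §5, in particular Proposition 5.24 and Theorem 5.30]). The measures $\nu_{q;t}$ satisfy the reproduction formula, and $|t|^{1/2}W_1(\nu_{q;t},\nu_{q';t})$ is nondecreasing in $t$. If $h=\mathfrak t(q)-t>0$, then $\nu_{q;t}$ is concentrated on $\mathcal R$ and has density $K(q;\cdot,t)$ with respect to $dV_{g_t}$. On regular pairs, $K$ is smooth. It solves the heat equation in its first argument and the conjugate heat equation in its second. There is a point $z\in\mathcal R$, an $H_n$-center of $q$, such that
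$$
\int d_t(z,\cdot)^2\,d\nu_{q;t}\le H_nh,\qquad
K(q;y,t)\le C(n,Y)\,h^{-n/2}\exp\Big(-\frac{d_t(z,y)^2}{9h}\Big).
\tag{2.1}
$$

**(F3) Smooth approximation** ([FL, Theorem 5.2, (2.4), (7.3)]). The flow is a limit of closed Ricci flows $(M_i,g_i(t))$. On each compact interval of negative times, their scalar curvatures are at least $-\epsilon_i$, with $\epsilon_i\to0$. There are time-preserving embeddings $\phi_i$ of an exhaustion of the regular part into these flows. Under them, the metrics, time vector fields and heat kernels converge locally smoothly.

**(F4) Cutoffs** ([CMZ, Proposition 1.6]). There are smooth functions $\eta_\rho:\mathcal R\to[0,1]$ with $|\nabla\eta_\rho|\le C/\rho$ and the following property. For each ball $B\subset X$ and all small $\rho$, the set $B\cap\{\eta_\rho>0\}$ is relatively compact in $\mathcal R$, and $\operatorname{Vol}_g(B\cap\{\eta_\rho<1\})\le C_B\rho^3$.

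**(F5) Nash entropy** ([B3, Theorems 2.6, 2.10, 2.11, and the paragraph after Theorem 2.10]). Write $K(q;\cdot,t)=(4\pi h)^{-n/2}e^{-F}$, where $h=\mathfrak t(q)-t$, and set
$$\mathcal N_q(h)=\int F\,d\nu_{q;t}-\frac n2 .$$
This is continuous in $q$ on each slice of $\mathcal X$. For regular $q$, it is the limit of the entropies $\mathcal N_{\phi_i(q)}(h)$ of the closed flows. The finite limit $\mathcal N_q(0)=\lim_{h\to0}\mathcal N_q(h)$ exists. It equals $0$ if $q$ is regular and is at most $-\varepsilon_n<0$ otherwise.

**(F6) The embedding** ([FL, Theorem 4.27, Propositions 5.6 and 7.9, Definition 6.1]). The map $\iota$ preserves time and conjugate heat kernel measures. It identifies the regular part of $\mathcal X_{(-\infty,0)}$ with $\mathcal R'_{(-\infty,0)}$, which is dense in $Z'_{(-\infty,0)}$. If $t_-\le t_+$ are the times of $q,q'\in\mathcal X_{(-\infty,0)}$, then
$$
d_{Z'}(\iota q,\iota q')=\inf_{t'\le t_-}\max\Big\{\sqrt{t_+-t'},\ |t'|^{1/2}W_1(\nu_{q;t'},\nu_{q';t'})\Big\}.
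\tag{2.2}
$$
If both times equal $t$, then by definition
$$d_t^{Z'}(\iota q,\iota q')=\lim_{t'\nearrow t}|t'|^{1/2}W_1(\nu_{q;t'},\nu_{q';t'}).$$

### Notation

For $x\in X$ and $s\ge0$, put
$$
\mu_x^s=\nu_{(x,-1);-e^s},\qquad P_sv(x)=\int v\,d\mu_x^s,\qquad N_s(x)=\mathcal N_{(x,-1)}(e^s-1).
$$
By (F1), $\nu_{(x,t);t'}=\mu_x^{\log(t'/t)}$. Hence (F2) gives
$$
P_aP_s=P_{a+s},\qquad W_1(\mu_x^s,\mu_y^s)\le d(x,y).
\tag{2.3}
$$
Let $\Delta_f=\Delta-\langle\nabla f,\nabla\,\cdot\,\rangle$. By (F1), the heat operator $\partial_{\mathfrak t}-\Delta_{g_t}$ equals $\partial_t-|t|^{-1}\Delta_f$. The heat equation and the conjugate heat equation for $K$ therefore say that
$$
\partial_sP_sv=\Delta_fP_sv=P_s\Delta_fv\quad\text{on }\mathcal R,\qquad v\in C_c^\infty(\mathcal R),\ s>0 .
\tag{2.4}
$$
Finally, $|\nabla f|^2\le f$, so $\sqrt f$ is $\frac12$-Lipschitz.

## 3. Proof of Theorem A

**Lemma 1.** *There is $C_0=C_0(n,Y)$ such that, for $x\in\mathcal R$ and $0\le s\le1$,*
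$$
W_1(\delta_x,\mu_x^s)\le\Big(\int d(x,\cdot)^2\,d\mu_x^s\Big)^{1/2}\le C_0\sqrt s+2s\sqrt{f(x)} .
\tag{3.1}
$$

*Proof.* The first inequality is Cauchy–Schwarz. For the second, let $s>0$, $t=-e^s$ and $h=e^s-1$. Consider the spacetime curve $\sigma\mapsto(x,-1-\sigma)$ for $0\le\sigma\le h$. By (F1), its spatial velocity is $(1+\sigma)^{-1}\nabla f$. Its $\mathcal L$-length is therefore
$$
\mathcal L=\int_0^h\sqrt\sigma\;\frac{(R+|\nabla f|^2)(x)}{1+\sigma}\,d\sigma\le\frac23h^{3/2}f(x).
$$
On a closed Ricci flow, the heat kernel between the endpoints of any spacetime curve of duration $h$ is at least $(4\pi h)^{-n/2}e^{-\mathcal L/(2\sqrt h)}$ [P, Corollary 9.5]. Apply this to the image of our curve under $\phi_i$ and let $i\to\infty$. This gives
$$K(x,-1;x,t)\ge(4\pi h)^{-n/2}e^{-hf(x)/3}.$$
Comparing with the upper bound in (2.1), we get $d_t(z,x)^2\le Ch+3h^2f(x)$. The first bound in (2.1) and the triangle inequality in $L^2$ now give
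$$
e^{s/2}\Big(\int d(x,\cdot)^2\,d\mu_x^s\Big)^{1/2}\le C_0\sqrt h+\sqrt3\,h\sqrt{f(x)} .
$$
To conclude, note that $e^{-s}h\le s$ and $\sqrt3\,e^{-s/2}h=2\sqrt3\sinh(s/2)\le2s$ for $s\le1$. ∎

*Proof of Theorem A.* Let $q\in Z'_t$ with $t<0$. Choose regular points $q_i=(x_i,t_i)$ with $\iota q_i\to q$, so that $t_i\to t$. Put $T=e^{1/4}t$ and $s_i=\log(T/t_i)$. Then $s_i\to\frac14$.

The sequence $\iota q_i$ is Cauchy. For large $i$ and $j$, the almost optimal times $t'$ in (2.2) are therefore later than $T$. By the monotonicity in (F2), $W_1(\mu_{x_i}^{s_i},\mu_{x_j}^{s_j})\to0$ as $i,j\to\infty$. After discarding finitely many terms, we have $0<s_i\le\frac12$ and $W_1(\mu_{x_i}^{s_i},\mu_{x_1}^{s_1})\le1$ for all $i$.

The triangle inequality for $W_1$, Lemma 1 and the Lipschitz bound for $\sqrt f$ give
$$
\begin{aligned}
d(x_i,x_1)&\le 1+2C_0+\sqrt{f(x_1)}+\sqrt{f(x_i)}\\
&\le 1+2C_0+2\sqrt{f(x_1)}+\tfrac12\,d(x_i,x_1).
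\end{aligned}
\tag{3.2}
$$
Absorbing the last term shows that $(x_i)$ is bounded, and hence so is $f(x_i)$. Since $X$ is proper, we may assume that $x_i\to x\in X$.

Take $t'=t_-$ in (2.2). Lemma 1, with $s=|\log(t_i/t)|$, shows that $d_{Z'}(\iota(x_i,t_i),\iota(x_i,t))\to0$. Also,
$$d_{Z'}(\iota(x_i,t),\iota(x,t))\le|t|^{1/2}d(x_i,x)\to0.$$
Hence $q=\iota(x,t)$, which proves surjectivity.

By Lemma 1, $W_1(\mu_x^s,\mu_y^s)\to d(x,y)$ as $s\to0$ for $x,y\in\mathcal R$. By (2.3) and density, the same holds for all $x,y\in X$. So $(Z'_t,d_t^{Z'})$ is identified with $(X,|t|^{1/2}d)$, and (F1) gives the remaining assertions. ∎

## 4. Two gradient estimates

We begin with a computation on a closed flow.

**Lemma 2.** *Let $(M^n,g(t))$, $t\in[t_0,t_1]$, be a closed connected Ricci flow with $R(\cdot,t_0)\ge-\epsilon$. Put $h=t_1-t_0$ and $N(x)=\mathcal N_{(x,t_1)}(h)$. Let $u$ solve the heat equation with smooth initial value $u_0$ at time $t_0$. Fix $x\in M$ and write $\nu_t=\nu_{(x,t_1);t}$. Then at $(x,t_1)$, for every $\lambda\in\mathbb R$,*
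$$
|\nabla u|^2+\frac2n\int_{t_0}^{t_1}\!\!\int(\Delta u)^2\,d\nu_t\,dt\le\int|\nabla u_0|^2\,d\nu_{t_0},
\tag{4.1}
$$
$$
|\nabla(u+\lambda N)|^2\le\int\big(|\nabla u_0|^2+2\lambda\Delta u_0\big)\,d\nu_{t_0}+\lambda^2\Big(\frac n{2h}+\epsilon\Big).
\tag{4.2}
$$

*Proof.* Under Ricci flow, Bochner's formula reads
$$(\partial_t-\Delta)|\nabla u|^2=-2|\nabla^2u|^2\le-\tfrac2n(\Delta u)^2.$$
Integrating against $d\nu_t\,dt$ gives (4.1).

For $x'\in M$, write $K_{x'}=K(x',t_1;\cdot,t_0)=(4\pi h)^{-n/2}e^{-F_{x'}}$ and $dV=dV_{g(t_0)}$. Then $N(x')=\int F_{x'}K_{x'}\,dV-\frac n2$. Since $K_{x'}$ has mass one,
$$\int(\nabla_{x'}F_{x'})K_{x'}\,dV=-\nabla_{x'}\int K_{x'}\,dV=0.$$
So, with the function $F=F_x$ held fixed,
$$
\nabla N(x)=\nabla_{x'}\Big|_{x'=x}\int F\,K_{x'}\,dV .
$$
Thus, at the point $(x,t_1)$, the vector $\nabla(u+\lambda N)$ is the gradient of the heat solution with initial value $u_0+\lambda F$. Applying (4.1) to that solution gives
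$$
|\nabla(u+\lambda N)|^2\le\int|\nabla u_0+\lambda\nabla F|^2\,d\nu_{t_0}.
$$
Expand the square. Integration by parts gives $\int\langle\nabla u_0,\nabla F\rangle\,d\nu_{t_0}=\int\Delta u_0\,d\nu_{t_0}$. For the $\lambda^2$ term, use
$$\int(|\nabla F|^2+R)\,d\nu_{t_0}\le \frac n{2h},$$
which is a standard consequence of Perelman's entropy monotonicity [B1, Proposition 5.13]. ∎

Both estimates pass to the soliton.

**Lemma 3.** *Let $0<s<1$, $v\in C_c^\infty(\mathcal R)$ and $\lambda\in\mathbb R$. Then on $\mathcal R$,*
$$
|\nabla P_sv|^2+\frac2{3n}\int_0^sP_a\big[(\Delta P_{s-a}v)^2\big]\,da\le P_s|\nabla v|^2 .
\tag{4.3}
$$
*Moreover, $N_s$ is locally Lipschitz on $\mathcal R$, and wherever it is differentiable,*
$$
|\nabla(P_sv+\lambda N_s)|^2\le P_s|\nabla v|^2+2|\lambda|\,|P_s\Delta v|+\frac{n\lambda^2}{2s}.
\tag{4.4}
$$

*Proof.* Let $t_0=-e^s$ and $t_1=-1$, so that $h=e^s-1\ge s$. Transplant $v$ to $M_i\times\{t_0\}$ by $\phi_i$, extend it by zero, and let $u_i$ be its heat evolution. The function $v$ has compact support in $\mathcal R$, and the heat kernels converge smoothly. So $u_i\circ\phi_i$ converges locally smoothly on $\mathcal R\times(t_0,-1]$ to the function $u$ given by $u(y,-e^a)=P_{s-a}v(y)$. For the same reason, the right sides of (4.1) and (4.2) converge, locally uniformly in $x\in\mathcal R$, to
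$$
e^{-s}P_s|\nabla v|^2\qquad\text{and}\qquad Q=e^{-s}P_s\big(|\nabla v|^2+2\lambda\Delta v\big)+\frac{n\lambda^2}{2h}.
$$

In (4.1), restrict the nonnegative spacetime integral to the image of a compact subset of $\mathcal R\times(t_0,-1)$. Let $i\to\infty$, and then exhaust. With $t=-e^a$, we have $(\Delta_{g_t}u)^2\,|dt|=e^{-a}(\Delta P_{s-a}v)^2\,da$ and $e^{-a}\ge\frac13$. This proves (4.3).

By (F5), the pullbacks of the functions differentiated in (4.2) converge pointwise to $P_sv+\lambda N_s$. On any small convex ball $U\Subset\mathcal R$, this limit therefore has Lipschitz constant at most $\sup_U\sqrt Q$. Since $Q$ is continuous, (4.4) follows. The case $v=0$ shows that $N_s$ is locally Lipschitz. ∎

Now fix an open ball $B\subset X$ and put $A=\sup_{B\cap\mathcal R}(2\sqrt f+C_0)^2$. Since $|\nabla f|\le\sqrt{f(x)}+\frac12d(x,\cdot)$, Lemma 1 gives
$$P_a|\nabla f|^2(x)\le A\qquad\text{for }x\in B\cap\mathcal R,\ 0\le a\le1.$$

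**Proposition 4.** *Let $b$ be a compactly supported 1-Lipschitz function on $X$, and put $w_s=P_sb$. Then $w$ is smooth on $\mathcal R\times(0,1)$. For $0<s<1$ and $\kappa\in\mathbb R$,*
$$
|\nabla w_s|^2+\frac s{3n}(\partial_sw_s)^2\le1+As\qquad\text{on }B\cap\mathcal R,
\tag{4.5}
$$
$$
|\nabla(w_s+\kappa sN_s)|\le1+(A+4n\kappa^2)s\qquad\text{a.e. on }B\cap\mathcal R .
\tag{4.6}
$$

*Proof.* First take $v\in C_c^\infty(\mathcal R)$. Work at a point of $B\cap\mathcal R$ and write $G=P_s|\nabla v|^2$. For $0<a\le s$, (2.4) gives
$$\Delta P_{s-a}v=P_{s-a}\Delta_fv+\langle\nabla f,\nabla P_{s-a}v\rangle.$$
Apply $P_a$. The first term on the right becomes $\partial_sP_sv$. For the second, use Cauchy–Schwarz and the bound $P_a|\nabla P_{s-a}v|^2\le G$, which follows from (4.3) and (2.3). We obtain
$$
\big|P_a(\Delta P_{s-a}v)-\partial_sP_sv\big|\le\sqrt{AG},\qquad 0<a\le s .
\tag{4.7}
$$
In particular, Jensen's inequality gives $P_a[(\Delta P_{s-a}v)^2]\ge\frac12(\partial_sP_sv)^2-AG$. Inserting this in (4.3) yields
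$$
|\nabla P_sv|^2+\frac s{3n}(\partial_sP_sv)^2\le(1+As)\,G .
\tag{4.8}
$$
Inserting the case $a=s$ of (4.7) in (4.4), with $\lambda=2\kappa s$, yields
$$
|\nabla(P_sv+2\kappa sN_s)|^2\le G+4|\kappa|s\big(|\partial_sP_sv|+\sqrt{AG}\big)+2n\kappa^2s .
\tag{4.9}
$$

Next we approximate $b$. By (F4), $\eta_\rho b$ has compact support in $\mathcal R$, and $\|\eta_\rho b-b\|^2_{W^{1,2}(\mathcal R,g)}=O(\rho)$. Mollifying gives $v_j\in C_c^\infty(\mathcal R)$ with $v_j\to b$ in $W^{1,2}(\mathcal R,g)$. By (2.1), $\mu_x^s\le Cs^{-n/2}\,dV_g$ for $0<s<1$. Therefore
$$P_sv_j\to w_s,\qquad P_s|\nabla v_j|^2\to P_s|\nabla b|^2\le1$$
locally uniformly on $\mathcal R\times(0,1)$. By (2.4) and interior parabolic estimates, the first convergence is locally smooth. So (4.8) and (4.9) hold with $w_s$ in place of $P_sv$ and $1$ in place of $G$. The first of these is (4.5).

Finally, $w_s+\kappa sN_s$ is the average of $w_s$ and $w_s+2\kappa sN_s$. Average the two inequalities and use the convexity of $|\cdot|^2$. With $m=|\partial_sw_s|$, we get almost everywhere
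$$
\begin{aligned}
|\nabla(w_s+\kappa sN_s)|^2
&\le1+s\Big(\frac A2-\frac{m^2}{6n}+2|\kappa|m+2|\kappa|\sqrt A+n\kappa^2\Big)\\
&\le1+2(A+4n\kappa^2)s .
\end{aligned}
$$
Here we used $2|\kappa|m-\frac{m^2}{6n}\le6n\kappa^2$ and $2|\kappa|\sqrt A\le A+\kappa^2$. Taking square roots gives (4.6). ∎

## 5. Proofs of Theorems C and B

*Proof of Theorem C.* Fix $0<s<1$. Apply Proposition 4 with
$$B=B(\gamma(0),3l),\qquad b=\max\{l-d(\gamma(l),\cdot),\,0\}.$$
Then $b(\gamma(r))=r$. The functions $w_s$ and $N_s$ are continuous on $X$, by (2.3) and (F5).

Since $X$ is the completion of $(\mathcal R,g)$, we have the following approximation property.

$(\ast)$ For distinct points $p,p'$ on $\gamma$, there are piecewise smooth constant-speed curves $[0,1]\to\mathcal R$ whose endpoints tend to $p,p'$ and whose lengths tend to $d(p,p')$. These curves eventually lie in $B$.

**Step 1: $w_s(\gamma(r))=r+O(s)$.** Let $c:[0,1]\to B\cap\mathcal R$ have constant speed $L$. For $0<\theta\le1$, put $\sigma=s\theta^2$. By Cauchy–Schwarz and (4.5),
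$$
\Big|\frac d{d\theta}w_{s\theta^2}(c(\theta))\Big|
\le L\,|\nabla w_\sigma|+\sqrt{12ns}\,\sqrt{\frac\sigma{3n}}\,|\partial_\sigma w_\sigma|
\le\sqrt{(L^2+12ns)(1+As)} .
$$
By Lemma 1, $w_\sigma\to b$ uniformly on $B\cap\mathcal R$ as $\sigma\to0$. Integrate in $\theta$ and use the arithmetic–geometric mean inequality:
$$
|w_s(c(1))-b(c(0))|\le L\sqrt{\Big(1+\frac{12ns}{L^2}\Big)(1+As)}\le L+\Big(\frac{6n}L+\frac{AL}2\Big)s .
$$
Let $r\in[\delta,l-\delta]$ and $C_1=6n/\delta+Al/2$. Apply this bound to the curves in $(\ast)$, first from $\gamma(0)$ to $\gamma(r)$ and then from $\gamma(l)$ to $\gamma(r)$. In the limit,
$$w_s(\gamma(r))\le r+C_1s,\qquad l-w_s(\gamma(r))\le l-r+C_1s.$$
That is,
$$
|w_s(\gamma(r))-r|\le C_1s .
\tag{5.1}
$$

**Step 2: the entropy.** Let $\delta\le r<r'\le l-\delta$ and $D=N_s(\gamma(r'))-N_s(\gamma(r))$. For a locally Lipschitz function on a manifold, an almost-everywhere gradient bound controls the variation along every curve. So (4.6) and $(\ast)$ give
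$$
w_s(\gamma(r'))-w_s(\gamma(r))+\kappa sD\le\big(1+(A+4n\kappa^2)s\big)(r'-r).
$$
By (5.1), the left side is at least $r'-r-2C_1s+\kappa sD$. Cancel $r'-r$ and divide by $s$:
$$
\kappa D\le2C_1+Al+4n\kappa^2(r'-r).
$$
Choosing $\kappa=\pm(r'-r)^{-1/2}$ gives
$$
|D|\le(2C_1+Al+4n)\sqrt{r'-r}.
$$
The constant does not depend on $s$. Every $h\in(0,1]$ equals $e^s-1$ for some $s\in(0,1)$, so the theorem follows. ∎

*Proof of Theorem B.* By Theorem A, each negative slice of $Z'$ is a rescaled copy of $(X,d)$, with regular part $\mathcal R$. Let $\gamma:[0,l]\to X$, with $l>0$, be a unit-speed minimizing geodesic that meets $\mathcal R$. Since $\mathcal R$ is open, some interior point of $\gamma$ is regular.

Letting $h\to0$ in Theorem C shows that $r\mapsto\mathcal N_{(\gamma(r),-1)}(0)$ is continuous on $(0,l)$. By (F5), this function takes values in $\{0\}\cup(-\infty,-\varepsilon_n]$ and vanishes exactly at the regular points. It vanishes somewhere, so it vanishes identically. Hence $\gamma((0,l))\subset\mathcal R$.

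Finally, $X$ is a proper length space, so any two points of $\mathcal R$ are joined by a minimizing geodesic. By what we just proved, this geodesic lies in $\mathcal R$. It is therefore a smooth minimizing geodesic of $g$. ∎
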